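\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\W}{\mathcal{W}}

\title{Function spaces over continua which are not squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a plane continuum $M$ such that the space $C_p(M)$ of continuous real functions with the pointwise topology is not homeomorphic to the square of any topological space. In particular, $C_p(M)$ is not homeomorphic to its own square. This solves the compact metrizable case of a problem of A.~V.~Arhangel'skii. The proof shows that the topology of $C_p(X)$ determines how many disjoint copies of a piece of a given continuum the compactum $X$ contains, and that this number restricts all topological factors and roots of $C_p(X)$. We also discuss Peano continua, large families of examples, and compacta homeomorphic to their squares.
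\end{abstract}

\section{Introduction}

Most of the familiar infinite-dimensional linear spaces are homeomorphic to their squares. All infinite-dimensional Banach spaces are \cite{Torunczyk}, even those which are not isomorphic to their squares. The space $C_p(X)$ of continuous real functions on a compact metrizable space $X$, with the topology of pointwise convergence, has this property if $X$ is infinite and zero-dimensional \cite{BaarsdeGroot}. It also has it if $X$ contains two disjoint copies of itself (Proposition \ref{Positive}). The latter condition holds for all nontrivial compacta which are themselves homeomorphic to their squares. Dud\'ak and Vejnar \cite{DudakVejnar} showed that these include continuum many zero-dimensional spaces and continuum many continua.

Arhangel'skii asked whether $C_p(X)$ is homeomorphic to $C_p(X)\times C_p(X)$ for every infinite space $X$ which is compact or metrizable; see \cite{Arhangelskii,KrupskiMarciszewski,MarciszewskiSurvey}. Non-metrizable counterexamples were found by Marciszewski \cite{Marciszewski1988} and Gul'ko \cite{GulkoOrdinals}. Krupski and Marciszewski \cite{KrupskiMarciszewski} found a metrizable one, a non-compact zero-dimensional subspace of the real line. The case of spaces which are both compact and metrizable is left open in \cite{KrupskiMarciszewski}, and to our knowledge it has remained so. The natural candidate is a Cook continuum $M$. For this space Pol \cite{Pol} proved that there is no \emph{linear} homeomorphism between $C_p(M)$ and its square, and van Mill, Pelant and Pol \cite{MillPelantPol} proved that there is no \emph{uniform} one.

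We solve the problem in a strong form: $C_p(M)$ is not a square at all. Throughout the paper, all continua and subcontinua have more than one point. An \emph{Anderson--Choquet continuum} is a continuum no two distinct subcontinua of which are homeomorphic. One-dimensional plane continua of this kind exist \cite{AndersonChoquet}, and every Cook continuum is an example.

\begin{theorem}\label{Main}
Let $M$ be an Anderson--Choquet continuum. Then $C_p(M)$ is not homeomorphic to $E\times E$ for any topological space $E$. In particular, it is not homeomorphic to its own square. More precisely, for all positive integers $k,l,n$:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $C_p(M)^l$ is homeomorphic to $C_p(M)^k\times E$ for some space $E$ if and only if $k\le l$;
\item $C_p(M)^k$ is homeomorphic to $E^n$ for some space $E$ if and only if $n$ divides $k$.
\end{enumerate}
\end{theorem}

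The theorem is a special case of a result about arbitrary metrizable compacta. For a continuum $K$ and a compactum $X$, define the \emph{multiplicity} $\mu(K,X)\in\{0,1,2,\dots,\infty\}$ as the supremum of all $a$ such that $X$ contains $a$ pairwise disjoint homeomorphic copies of one and the same subcontinuum of $K$.

\begin{theorem}\label{Multiplicity}
Let $X$ and $Y$ be metrizable compacta, $K$ a continuum and $E$ a topological space.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item If $C_p(X)\times E$ is homeomorphic to $C_p(Y)$, then $\mu(K,X)\le\mu(K,Y)$. In particular, $\mu(K,X)$ depends only on $K$ and the topological type of $C_p(X)$.
\item If $C_p(X)$ is homeomorphic to $E^n$ and $\mu(K,X)$ is finite, then $n$ divides $\mu(K,X)$.
\end{enumerate}
\end{theorem}

Let us explain the difficulty. If $\Phi\colon C_p(X)\to C_p(Y)$ is linear or uniformly continuous, there is a canonical way of choosing finite subsets of $X$ which control the values $\Phi(f)(y)$; see \cite{GulkoUniform,vanMill}. This produces continuous mappings from closed subsets of $Y$ to $X$, and the rigidity of a Cook continuum applies to them. For general homeomorphisms, the methods of Okunev \cite{Okunev}, Marciszewski \cite{Marciszewski2000} and Krupski \cite{Krupski} produce multivalued mappings, or mappings defined on $G_\delta$ sets; see also \cite{KaniaKakol} for a recent application of such methods. This is not enough for a curve, which is a union of two zero-dimensional $G_\delta$ sets and a finite-to-one image of the Cantor set.

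We take the closed support relations and the use of Baire category from these papers. The additional step is to compare the supports at the zero function with the supports at finitely many other functions, which forces them to be single-valued on an open set. The idea of exploiting the difference between $\R$ and $\R^2$ at a well-chosen point goes back to the earlier counterexamples. We express it through a local homology group attached to a pair of filters. The K\"unneth formula then lets us treat factors which are not function spaces.

Section 2 fixes the notation and introduces the homology group. Section 3 constructs the supports. Theorems \ref{Multiplicity} and \ref{Main} are proved in Section 4. Section 5 contains applications to Peano continua and to large families of spaces.

\section{Preliminaries}

A \emph{compactum} is a nonempty compact metrizable space, and a \emph{continuum} is a connected compactum with more than one point. Every nonempty open subset of a continuum contains a continuum \cite[Corollary 5.5]{Nadler}. A continuum $M$ is a \emph{Cook continuum} if every continuous mapping from a subcontinuum of $M$ to $M$ is either constant or the inclusion. Such continua exist \cite{Cook}.

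We write $X\oplus Y$ for the topological sum and identify $C_p(X\oplus Y)$ with $C_p(X)\times C_p(Y)$. Translations of $C_p(X)$ are homeomorphisms. Hence a homeomorphism onto $C_p(X)$ can be adjusted to send any given point to $0$.

Let $X$ be a compactum. For a finite set $A$, not necessarily contained in $X$, and for $\delta>0$, put
\[ W_X(A,\delta):=\{f\in C_p(X)\,;\ |f(x)|\le\delta \text{ for all } x\in A\cap X\}. \]
This is a closed convex neighbourhood of $0$. For any set $N$, let $\W_X(N)$ be the filter on $C_p(X)$ generated by the sets $W_X(A,\delta)$ with $A\subseteq N$ finite and $\delta>0$. We direct the pairs $(A,\delta)$ by enlarging $A$ and decreasing $\delta$.

By $H_q$ we mean singular homology with coefficients in the field $\F$. We use the K\"unneth formula \cite[Section 5.3]{Spanier} in the following form. If $U_i,V_i$ are subsets of a space $E_i$ and $V_i$ is closed, $1\le i\le n$, then there is a natural isomorphism
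\begin{equation}\label{Kunneth}
H_q\Big(\prod_{i} U_i,\ \prod_i U_i\setminus\prod_i V_i\Big)\cong\bigoplus_{q_1+\dots+q_n=q}\ \bigotimes_{i} H_{q_i}(U_i,U_i\setminus V_i).
\end{equation}
The excision hypothesis of that formula holds because $U_i\setminus V_i$ is open in $U_i$.

For two filters $\mathcal U$ and $\mathcal V$ of subsets of a topological space, define
\[ h_q(\mathcal U,\mathcal V):=\varinjlim_{V\in\mathcal V}\ \varprojlim_{U\in\mathcal U}\ H_q(U,U\setminus V). \]
Both filters are directed by reverse inclusion, and all bonding maps are induced by inclusions of pairs. The limits can be computed along any bases of the two filters.

\begin{lemma}\label{Computation}
Let $X$ be a compactum, let $D\subseteq N$ be sets and let $P:=N\setminus D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $A\subseteq N$ and $A'\subseteq D$ be finite, with $A\cap D\subseteq A'$, and let $0<\delta'\le\delta$. Put $U:=W_X(A',\delta')$ and $V:=W_X(A,\delta)$. Then $H_q(U,U\setminus V)$ is $\F$ for $q=|A\cap P\cap X|$ and is zero otherwise.
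\item If $q:=|P\cap X|$ is finite, then $h_q(\W_X(D),\W_X(N))\cong\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B:=A\cap P\cap X$. A function $f\in U$ lies outside $V$ if and only if $|f(x)|>\delta$ for some $x\in B$. So restriction to $B$ is a mapping of pairs
\[ r\colon (U,U\setminus V)\to\big(\R^B,\ \R^B\setminus[-\delta,\delta]^B\big). \]
Since $B\cap A'=\emptyset$, for each $x\in B$ there is $g_x\in C_p(X)$ which equals $1$ at $x$ and vanishes at all other points of $B\cup(A'\cap X)$. The mapping $s(t):=\sum_{x\in B}t_xg_x$ takes values in $U$ and is a right inverse of $r$. The linear homotopy from $f$ to $s(r(f))$ stays in $U$ and does not change the values on $B$. Thus $r$ is a homotopy equivalence of pairs, and (i) follows.

For (ii) it suffices to consider sets $A$ containing $P\cap X$, so that $B=P\cap X$. The mappings $r$ commute with the inclusions. Hence the inner limit is $H_q(\R^B,\R^B\setminus[-\delta,\delta]^B)\cong\F$, and the bonding maps of the outer limit are isomorphisms.
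\end{proof}

\section{Continuous supports}

The following proposition needs no assumption on $\Phi$ beyond continuity.

\begin{proposition}\label{Supports}
Let $X$, $Y$ be compacta and let $\Phi\colon C_p(X)\to C_p(Y)$ be continuous, with $\Phi(0)=0$. Let $L\subseteq Y$ be nonempty and closed, and let $\varepsilon>0$. Then there are a nonempty relatively open set $V\subseteq L$, a number $\delta>0$ and continuous mappings $\xi_1,\dots,\xi_k\colon V\to X$, $k\ge0$, such that for all $y\in V$ and $f\in C_p(X)$,
\[ |f(\xi_i(y))|<\delta\ \text{ for all } i\le k\quad\Longrightarrow\quad |\Phi(f)(y)|\le\varepsilon . \]
\end{proposition}

\begin{proof}
Put $T_0:=[-\varepsilon,\varepsilon]$ and $T_m:=\{t\in\R\,;\ |t|\ge\varepsilon+1/m\}$ for $m\ge1$. For $g\in C_p(X)$, $\delta>0$ and $m,k\ge0$, let $Z_k(g,\delta,m)$ be the set of all $(y,x_1,\dots,x_k)\in L\times X^k$ with the following property:
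\[ \Phi(f)(y)\in T_m\quad\text{whenever}\quad |f(x_j)-g(x_j)|<\delta\ \text{ for all } j\le k. \]
This set is closed. Indeed, a function $f$ violating the condition at one point violates it at all nearby points, because $f-g$ and $\Phi(f)$ are continuous and $T_m$ is closed.

Fix a countable set $\mathcal D\subseteq C_p(X)$ which contains $0$ and is dense in the supremum norm. Fix also a countable family $\mathcal B$ of closed subsets of $X$ whose interiors form a base. For $g\in\mathcal D$, rational $\delta>0$, $m,k\geq 0$ and $B_1,\dots,B_k\in\mathcal B$, let $F(g,\delta,m;B_1,\dots,B_k)$ be the projection to $L$ of
\[ Z_k(g,\delta,m)\cap(L\times B_1\times\dots\times B_k). \]
These are countably many closed subsets of $L$, and their boundaries in $L$ are nowhere dense. By the Baire theorem there is $y_0\in L$ which is an interior point, relative to $L$, of each of these sets that contains it.

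The function $f\mapsto\Phi(f)(y_0)$ is continuous at $0$. So there are a rational $\delta>0$ and points $a_1,\dots,a_k\in X$ with
\[ (y_0,a_1,\dots,a_k)\in Z_k(0,\delta,0). \]
Keeping $\delta$ fixed, take $k$ as small as possible. Then the points $a_j$ are distinct, and for each $i\le k$ there is a function $g_i$ such that
\[ |g_i(a_j)|<\delta\ \text{ for all } j\le k,\ j\ne i,\qquad\text{and}\qquad |\Phi(g_i)(y_0)|>\varepsilon. \]
These conditions are open, so we may take $g_i\in\mathcal D$. Choose $m\ge1$ with $|\Phi(g_i)(y_0)|>\varepsilon+1/m$ for all $i\le k$. By the continuity of $\Phi$ at $g_1,\dots,g_k$, we can extend $a_1,\dots,a_k$ to a list of distinct points $a_1,\dots,a_l$ and find a rational $\eta>0$ such that
\[ (y_0,a_1,\dots,a_l)\in Z_l(g_i,\eta,m)\quad\text{for all } i\le k. \]
Choose pairwise disjoint $B_1,\dots,B_l\in\mathcal B$ with $a_j\in B_j$, so small that $|g_i|<\delta$ on $B_j$ whenever $i,j\le k$ and $i\ne j$. The point $y_0$ belongs to
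\[ F(0,\delta,0;B_1,\dots,B_k)\cap\bigcap_{i\le k}F(g_i,\eta,m;B_1,\dots,B_l). \]
Hence this intersection contains an open neighbourhood $V$ of $y_0$ in $L$.

\begin{claim}\label{Uniqueness}
For every $y\in V$ there is exactly one $x\in B_1\times\dots\times B_k$ with $(y,x)\in Z_k(0,\delta,0)$.
\end{claim}

\noindent\emph{Proof.} Existence follows from the choice of $V$. Fix $i\le k$. Again by the choice of $V$, we can fix $z\in B_1\times\dots\times B_l$ with $(y,z)\in Z_l(g_i,\eta,m)$. It is enough to show that $x_i=z_i$ for every $x$ as in the claim.

Suppose that $x_i\ne z_i$. The sets $B_j$ are disjoint, so $x_i$ differs from all of $z_1,\dots,z_l$ and from all $x_j$ with $j\ne i$. Take $f\in C_p(X)$ which vanishes at $x_i$ and agrees with $g_i$ at all these other points. Then $|f(x_j)|<\delta$ for every $j\le k$, so $|\Phi(f)(y)|\le\varepsilon$. But $f(z_j)=g_i(z_j)$ for every $j\le l$, so $|\Phi(f)(y)|\ge\varepsilon+1/m$. This is a contradiction.\hfill$\blacksquare$

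\medskip
Denote the point given by Claim \ref{Uniqueness} by $\xi(y)=(\xi_1(y),\dots,\xi_k(y))$. The mapping $\xi\colon V\to B_1\times\dots\times B_k$ has a closed graph and a compact target space. Therefore it is continuous.
\end{proof}

We shall apply this proposition repeatedly to several mappings at once. Let $S$ be a compactum. An \emph{operation on $S$} is a continuous mapping
\[ \Phi\colon C_p(S_1)\times\dots\times C_p(S_n)\to C_p(S_0),\qquad \Phi(0,\dots,0)=0, \]
where $S_0,\dots,S_n$ are nonempty clopen subsets of $S$, not necessarily distinct. A set $N\subseteq S$ is \emph{invariant} under $\Phi$ if for every $x\in N\cap S_0$ and $\varepsilon>0$ there are a finite set $A\subseteq N$ and $\delta>0$ such that
\[ |\Phi(f_1,\dots,f_n)(x)|\le\varepsilon\quad\text{whenever}\quad f_j\in W_{S_j}(A,\delta)\ \text{ for all } j. \]
Equivalently, the preimage under $\Phi$ of each member of $\W_{S_0}(N)$ contains a product of members of the filters $\W_{S_j}(N)$.

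\begin{proposition}\label{InvariantSets}
Let $S$ be a compactum, $\mathcal O$ a finite family of operations on $S$ and $K$ a continuum. Let $K_1,\dots,K_a\subseteq S$, $a\ge1$, be pairwise disjoint copies of a subcontinuum of $K$. Then there are sets $D\subseteq N\subseteq S$, both invariant under all members of $\mathcal O$, such that $P:=N\setminus D$ satisfies:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $P$ meets each of $K_1,\dots,K_a$;
\item $|P\cap X|\le\mu(K,X)$ for every nonempty clopen $X\subseteq S$ with $\mu(K,X)$ finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_0$ be the subcontinuum of $K$ in question. We construct continua $C_0\supseteq C_1\supseteq\cdots$ and finite sets $\mathcal L_0\subseteq\mathcal L_1\subseteq\cdots$ of continuous mappings into $S$. Each member of $\mathcal L_m$ will be defined on one of $C_0,\dots,C_m$. The set $\mathcal L_0$ consists of homeomorphisms of $C_0$ onto $K_1,\dots,K_a$. At step $m$ we perform a task of one of the following two kinds. Whatever is not mentioned in the task stays unchanged.

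\begin{enumerate}[label=(\alph*)]
\item \emph{The task for $\varphi,\psi\in\mathcal L_m$.} If $\varphi=\psi$ on $C_m$, do nothing. Otherwise there is a nonempty open set $O\subseteq C_m$ with $\varphi(O)\cap\psi(O)=\emptyset$. Choose a continuum $C_{m+1}\subseteq O$.

\item \emph{The task for $\varphi\in\mathcal L_m$, $\Phi\in\mathcal O$ and a positive integer $r$.} Let $S_0,\dots,S_n$ be the clopen sets belonging to $\Phi$. If $\varphi(C_m)$ misses $S_0$, do nothing. Otherwise $\varphi(C_m)\subseteq S_0$, by connectedness. Regard $\Phi$ as a mapping on $C_p(S_1\oplus\dots\oplus S_n)$ and apply Proposition \ref{Supports} with $L=\varphi(C_m)$ and $\varepsilon=1/r$. We obtain $V$, $\delta$ and $\xi_1,\dots,\xi_k$. Choose a continuum $C_{m+1}\subseteq C_m\cap\varphi^{-1}(V)$. Form $\mathcal L_{m+1}$ by adding to $\mathcal L_m$ the restrictions to $C_{m+1}$ of the mappings $\pi\circ\xi_i\circ\varphi$, where $\pi\colon S_1\oplus\dots\oplus S_n\to S$ is the natural mapping.
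\end{enumerate}

Each step creates only countably many new tasks. We can therefore arrange that every task involving members of $\mathcal L:=\bigcup_m\mathcal L_m$ is eventually performed. Pick $y\in\bigcap_mC_m$. Call $\varphi\in\mathcal L$ \emph{regular} if it is injective on $C_m$ for all sufficiently large $m$, and define
\[ N:=\{\varphi(y)\,;\ \varphi\in\mathcal L\},\qquad D:=\{\varphi(y)\,;\ \varphi\in\mathcal L\text{ is not regular}\}. \]
If $\varphi(y)=\psi(y)$, then (a) shows that $\varphi=\psi$ on some $C_m$, so either both mappings are regular or neither is. Consequently,
\[ P=\{\varphi(y)\,;\ \varphi\in\mathcal L\text{ is regular}\}. \]
The members of $\mathcal L_0$ are regular, which gives (i).

Let $\varphi_1(y),\dots,\varphi_b(y)$ be distinct points of $P\cap X$. For large $m$, the mappings $\varphi_i$ are injective on $C_m$, and by (a) the sets $\varphi_i(C_m)$ are pairwise disjoint. These sets are connected, so they lie in $X$. Hence $b\le\mu(K,X)$, which gives (ii).

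Finally, let $\Phi\in\mathcal O$, let $x=\varphi(y)\in N\cap S_0$ and let $\varepsilon>0$. Consider the task (b) for $\varphi$, $\Phi$ and some $r\ge1/\varepsilon$. Since $y$ belongs to the continuum chosen in this task, $x\in V$. The finite set
\[ A:=\{\pi(\xi_i(\varphi(y)))\,;\ i\le k\}\subseteq N \]
and the number $\delta/2$ are as required in the definition of invariance. If $x\in D$, then $\varphi$ is not regular. Then none of the mappings $\pi\circ\xi_i\circ\varphi$ is regular, and so $A\subseteq D$. Thus both $N$ and $D$ are invariant.
\end{proof}

\section{Factors and roots}

We can now describe the plan of the proof. Suppose that a function space is decomposed into a product. The decomposition is encoded by finitely many operations, and Proposition \ref{InvariantSets} gives two sets $D\subseteq N$ invariant under them. We shall see that the filters of $D$ and $N$ split into products. By Lemma \ref{Computation}, their homology detects the number of points in $N\setminus D$, and by the K\"unneth formula this number is distributed among the factors.

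\begin{lemma}\label{Splitting}
Let $S_0,\dots,S_n$ be nonempty clopen subsets of a compactum $S$, and let
\[ \theta\colon E_1\times\dots\times E_n\to C_p(S_0) \]
be a homeomorphism with $\theta(e_1,\dots,e_n)=0$. For $1\le i\le n$, let $\iota_i\colon E_i\to C_p(S_i)$ and $\rho_i\colon C_p(S_i)\to E_i$ be continuous mappings such that $\rho_i\circ\iota_i$ is the identity and $\iota_i(e_i)=0$.

Then there is a finite family $\mathcal O$ of operations on $S$ with the following property. If $D\subseteq N\subseteq S$ are invariant under all members of $\mathcal O$, then for every $q$,
\begin{equation}\label{Decomposition}
h_q\big(\W_{S_0}(D),\W_{S_0}(N)\big)\cong\bigoplus_{q_1+\dots+q_n=q}\ \varinjlim_{(A,\delta)}\ \varprojlim_{(A',\delta')}\ \bigotimes_{i=1}^nH_{q_i}(U_i,U_i\setminus V_i).
\end{equation}
Here $A$ and $A'$ range over the finite subsets of $N$ and $D$, respectively, and
\[ U_i:=\iota_i^{-1}\big(W_{S_i}(A',\delta')\big),\qquad V_i:=\iota_i^{-1}\big(W_{S_i}(A,\delta)\big). \]
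\end{lemma}

\begin{proof}
Let $\mathcal O$ consist of the mappings
\[ \Phi_i:=\iota_i\circ\mathrm{pr}_i\circ\theta^{-1}\colon C_p(S_0)\to C_p(S_i),\qquad 1\le i\le n, \]
and of the mapping
\[ \Psi:=\theta\circ(\rho_1\times\dots\times\rho_n)\colon C_p(S_1)\times\dots\times C_p(S_n)\to C_p(S_0). \]
They all send $0$ to $0$, and $\Psi(\Phi_1(f),\dots,\Phi_n(f))=f$ for every $f\in C_p(S_0)$. Put
\[ G(A,\delta):=\theta\Big(\prod_{i}\iota_i^{-1}\big(W_{S_i}(A,\delta)\big)\Big)=\bigcap_{i}\Phi_i^{-1}\big(W_{S_i}(A,\delta)\big). \]

Let $A\subseteq N$ be finite and $\delta>0$. Invariance under the mappings $\Phi_i$ shows that $G(A,\delta)\in\W_{S_0}(N)$. Invariance under $\Psi$ gives a finite set $A_1\subseteq N$ and $\delta_1>0$ such that $\Psi$ maps $\prod_iW_{S_i}(A_1,\delta_1)$ into $W_{S_0}(A,\delta)$. Then $G(A_1,\delta_1)\subseteq W_{S_0}(A,\delta)$. Hence the sets $G(A,\delta)$ with $A\subseteq N$ form a base of $\W_{S_0}(N)$. In the same way, those with $A\subseteq D$ form a base of $\W_{S_0}(D)$.

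Compute $h_q$ along these bases. The homeomorphism $\theta$ identifies the pair
\[ \big(G(A',\delta'),\ G(A',\delta')\setminus G(A,\delta)\big)\quad\text{with}\quad\Big(\prod_iU_i,\ \prod_iU_i\setminus\prod_iV_i\Big), \]
and the sets $V_i$ are closed. So \eqref{Decomposition} follows from \eqref{Kunneth}, because both limits commute with finite direct sums.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Multiplicity}.}]
(i) Suppose that $b:=\mu(K,Y)<\mu(K,X)$. In particular, $b$ is finite. Fix $e\in E$ and a homeomorphism $\theta\colon C_p(X)\times E\to C_p(Y)$ with $\theta(0,e)=0$. We apply Lemma \ref{Splitting} with $S=X\oplus Y$, $S_1=X$ and $S_0=S_2=Y$. For $\iota_1$ and $\rho_1$ we take the identity of $C_p(X)$, and we let
\[ \iota_2(z):=\theta(0,z),\qquad\rho_2:=\mathrm{pr}_2\circ\theta^{-1}. \]
Let $\mathcal O$ be the resulting family of operations.

The space $X$ contains $b+1$ disjoint copies of a subcontinuum of $K$. By Proposition \ref{InvariantSets} there are invariant sets $D\subseteq N$ such that $P=N\setminus D$ has at least $b+1$ points in $X$, while $q:=|P\cap Y|\le b$. By Lemma \ref{Computation}(ii), the left-hand side of \eqref{Decomposition} is nonzero for this $q$.

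On the right-hand side we may restrict ourselves to sets $A$ containing at least $b+1$ points of $P\cap X$. For each such $A$ we may further assume that $A'\supseteq A\cap D$ and $\delta'\le\delta$. Lemma \ref{Computation}(i) then gives $H_{q_1}(U_1,U_1\setminus V_1)=0$ for all $q_1\le b$. Since $q\le b$, every summand vanishes. This is a contradiction.

(ii) Let $a:=\mu(K,X)$. We may assume that $a\ge1$. Fix $e\in E$ and a homeomorphism $\theta\colon E^n\to C_p(X)$ with $\theta(e,\dots,e)=0$. We apply Lemma \ref{Splitting} with $S=S_0=\dots=S_n=X$, using the same mappings for all $i$:
\[ \iota_i(z):=\theta(z,e,\dots,e),\qquad\rho_i:=\mathrm{pr}_1\circ\theta^{-1}. \]
Proposition \ref{InvariantSets}, applied to $a$ disjoint copies of a subcontinuum of $K$, gives invariant sets $D\subseteq N$ with $|N\setminus D|=a$. By Lemma \ref{Computation}(ii), the left-hand side of \eqref{Decomposition} is one-dimensional for $q=a$. So exactly one summand on the right-hand side is nonzero. Let $(q_1,\dots,q_n)$ be its index.

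The pairs $(U_i,U_i\setminus V_i)$ do not depend on $i$. Hence permuting the tensor factors shows that the summand indexed by any rearrangement of $(q_1,\dots,q_n)$ is nonzero as well. It follows that $q_1=\dots=q_n$, and $a=nq_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}.}]
Let $X_k$ be the topological sum of $k$ copies of $M$, so that $C_p(X_k)=C_p(M)^k$. Every continuum in $X_k$ lies in one of the summands, and no summand contains two disjoint homeomorphic continua. Thus $\mu(M,X_k)=k$. The ``only if'' parts of (i) and (ii) now follow from Theorem \ref{Multiplicity}, and the ``if'' parts are obvious. The first assertion of the theorem is the case $k=1$, $n=2$ of (ii).
\end{proof}

\begin{remark}
Theorem \ref{Multiplicity} does not require the whole space to be rigid. If $\mu(K,X)$ is finite and nonzero for a single continuum $K$, then the finite powers of $C_p(X)$ are pairwise non-homeomorphic. If it is odd, then $C_p(X)$ is not a square.
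\end{remark}

\section{Peano continua and large families}

An Anderson--Choquet continuum contains no arc, so it is not locally connected. Nevertheless, local connectedness does not help.

\begin{corollary}
There is a one-dimensional Peano continuum $X$ such that $C_p(X)$ is not homeomorphic to the square of any space.
\end{corollary}

\begin{proof}
Let $M$ be a one-dimensional Anderson--Choquet continuum and let $\pi$ be a continuous mapping of the Cantor set $C\subseteq[0,1]$ onto $M$. Let $X$ be obtained from $[0,1]$ by collapsing each fibre of $\pi$ to a point. Then $X$ is a Hausdorff continuous image of $[0,1]$, hence a Peano continuum. It contains $M$ as the image of $C$, and $X\setminus M$ is homeomorphic to $[0,1]\setminus C$. By the countable sum theorem, $\dim X=1$.

A continuum in $X$ which meets $X\setminus M$ contains an arc. Therefore every copy in $X$ of a subcontinuum of $M$ lies in $M$, and $\mu(M,X)=1$. Apply Theorem \ref{Multiplicity}(ii).
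\end{proof}

For comparison, we record the positive result mentioned in the introduction. Its proof is the standard decomposition argument.

\begin{proposition}\label{Positive}
If a compactum $X$ contains two disjoint copies of itself, then $C_p(X)$ is linearly homeomorphic to its square. This applies to every compactum with more than one point which is homeomorphic to its square.
\end{proposition}

\begin{proof}
Let $u,v\colon X\to X$ be embeddings with disjoint images. Put $X_m:=u^m(v(X))$ for $m\ge0$, and let
\[ A:=\bigcap_mu^m(X),\qquad F:=A\cup\bigcup_mX_m. \]
The set $X_m$ is contained in $u^m(X)$ and misses $u^{m+1}(X)$. Hence $F$ is closed, the sets $X_m$ are pairwise disjoint and clopen in $F$, and every neighbourhood of $A$ contains all but finitely many of them.

Thus $E:=\{f\in C_p(F)\,;\ f=0\text{ on }A\}$ is the space of all sequences in $C_p(X)$ converging uniformly to $0$, with the product topology. In particular, $E$ is linearly homeomorphic to $C_p(X)\times E$. Dugundji's extension operators are linear and continuous in the pointwise topology (see \cite{vanMill}). Applied to $A\subseteq F$ and to $F\subseteq X$, they show that $C_p(X)\cong E\times E'$ for some linear space $E'$. Therefore
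\[ C_p(X)\cong C_p(X)\times E\times E'\cong C_p(X)\times C_p(X). \]
For the last assertion, note that $X\times X$ contains the disjoint copies $X\times\{x\}$ and $X\times\{x'\}$ of $X$ whenever $x\ne x'$.
\end{proof}

Both kinds of behaviour occur in families of the largest possible size. Part (ii) below strengthens \cite[Theorem 3.2]{DudakVejnar}, where the continua themselves are shown to be pairwise non-homeomorphic. The construction is the one from \cite[Remark 3.3]{DudakVejnar}.

\begin{corollary}
Each of the following classes contains a family of size continuum whose members $X$ have pairwise non-homeomorphic function spaces $C_p(X)$:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item the continua $X$ such that $C_p(X)$ is not homeomorphic to the square of any space;
\item the continua $X$ such that both $X$ and $C_p(X)$ are homeomorphic to their squares.
\end{enumerate}
\end{corollary}

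\begin{proof}
Take a Cook continuum with pairwise disjoint subcontinua $K_s$, $s\in(0,1)$; see \cite[Remark 3.3]{DudakVejnar}. Each $K_s$ belongs to the first class by Theorem \ref{Main}. Each $K_s^{\N}$ belongs to the second class by Proposition \ref{Positive}.

If $s\ne t$, then every continuous mapping from a subcontinuum of $K_s$ to $K_t$ is constant. The same is then true of mappings to $K_t^{\N}$. Hence
\[ \mu(K_s,K_t)=\mu(K_s,K_t^{\N})=0, \]
whereas $\mu(K_s,K_s)$ and $\mu(K_s,K_s^{\N})$ are nonzero. Apply Theorem \ref{Multiplicity}(i).
\end{proof}

Multiplicities cannot distinguish $C_p(X)$ from its square when they are all zero or infinite. This is the case whenever two different finite powers of $C_p(X)$ are homeomorphic. So the following analogue of the Tarski cube problem, discussed for compacta in \cite{DudakVejnar}, would need another method.

\begin{question}
Let $X$ be a compactum such that $C_p(X)$ is homeomorphic to its cube. Is $C_p(X)$ homeomorphic to its square?
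\end{question}

\end{document}
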